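\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A conjecture of Eremenko on entire functions which are small on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling showed for rays, and Hayman and Kjellberg for arbitrary curves, that an entire function cannot decay essentially faster than the reciprocal of its maximum modulus. Eremenko conjectured that smallness on a curve also forces a definite loss of growth on a set of sharply determined size: if $\log M(r,f)\le(1+o(1))r^\rho$ and $\log|f|\le(\alpha+o(1))r^\rho$ on a curve tending to $\infty$, where $-1\le\alpha<1$, then on arbitrarily large circles $\log|f|$ stays a fixed factor below $r^\rho$ on a set of angular measure almost $\min\{2\pi,(2/\rho)\arccos\alpha\}$. We prove this for all $\rho$ and $\alpha$ and all curves. We also show that the radii in question have positive lower logarithmic density, and we describe the extremal functions.
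\end{abstract}

\maketitle

\section{Introduction and main results}

For an entire function $f$ let $M(r,f)$ and $m_0(r,f)$ be the maximum and the minimum of $|f|$ on the circle $|z|=r$. For functions of small order they are related by the $\cos\pi\rho$ theorem of Wiman and Valiron.

\begin{thmx}\label{ThmA}
If $f$ is a non-constant entire function of order $\rho<1$, then
\[
\limsup_{r\to\infty}\frac{\log m_0(r,f)}{\log M(r,f)}\ge\cos\pi\rho .
\]
\end{thmx}

Hayman \cite{Ha52} found that for functions of large order this upper limit can be far below $-1$. The situation is different if the points where $f$ is small are required to form a curve. The following result is due to Beurling \cite{Be49} for rays and to Hayman and Kjellberg \cite{HK83} in general.

\begin{thmx}\label{ThmB}
If $f$ is a non-constant entire function and $\Gamma$ is a curve tending to $\infty$, then
\[
\limsup_{z\to\infty,\ z\in\Gamma}\frac{\log|f(z)|}{\log M(|z|,f)}\ge-1 .
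\]
\end{thmx}

Theorem \ref{ThmB} limits the depth of a valley in the graph of $\log|f|$. This article is about its width. Let $\rho>0$ and $-1\le\alpha<1$. Suppose that
\begin{equation}\label{eq:max}
\log M(r,f)\le(1+o(1))r^\rho\qquad\text{as }r\to\infty,
\end{equation}
and that on some curve $\Gamma$ tending to $\infty$ we have
\begin{equation}\label{eq:curve}
\log|f(z)|\le(\alpha+o(1))|z|^\rho\qquad\text{as }z\to\infty,\ z\in\Gamma .
\end{equation}
For $u=\log|f|$, or any other subharmonic function $u$, put
\[
E(r,\varepsilon):=\bigl|\{\theta\in[0,2\pi): u(re^{i\theta})\le(1-\varepsilon)r^\rho\}\bigr|,
\]
where $|\cdot|$ is Lebesgue measure. Eremenko conjectured that the upper limit of $E(r,\varepsilon)$, as $r\to\infty$ and $\varepsilon\to0$, is at least $(2/\rho)\arccos\alpha$. This is Problem 2.68 in the collection of Hayman and Lingham \cite{HL19}. Since $E(r,\varepsilon)\le2\pi$, the bound has to be truncated at $2\pi$; see Remark \ref{rem:trunc}. We prove the conjecture, together with a density estimate.

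\begin{thm}\label{thm:main}
Let $f$ be an entire function satisfying \eqref{eq:max} and \eqref{eq:curve}. Then
\begin{equation}\label{eq:main}
\lim_{\varepsilon\to0}\limsup_{r\to\infty}E(r,\varepsilon)\ge\sigma_0:=\min\Bigl\{2\pi,\frac2\rho\arccos\alpha\Bigr\}.
\end{equation}
Moreover, for every $\sigma<\sigma_0$ there is $\varepsilon>0$ such that $\{r: E(r,\varepsilon)>\sigma\}$ has positive lower logarithmic density.
\end{thm}

No assumption is made on the shape of $\Gamma$. It may spiral, and it may meet each circle any number of times. Theorem \ref{thm:main} follows from a uniform statement about a single annulus.

\begin{thm}\label{thm:local}
Let $\rho>0$, $-1\le\alpha<1$ and $0<\sigma<\sigma_0$. There are $\varepsilon>0$ and $K>1$, depending only on $\rho$, $\alpha$ and $\sigma$, with the following property. Let $u$ be subharmonic in a neighbourhood of the annulus $1/K\le|z|\le K$. Suppose that $u(z)\le(1+\varepsilon)|z|^\rho$ in the annulus, and that $u(z)\le(\alpha+\varepsilon)|z|^\rho$ on a path joining its boundary circles. Then the set of $r\in[1/K,K]$ with $E(r,\varepsilon)>\sigma$ has logarithmic measure at least $\varepsilon$.
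\end{thm}

To describe the case of equality, let $\beta:=\arccos\alpha$ and assume that $\beta\le\pi\rho$. Let $H$ be the function of period $2\pi\rho$ given by
\begin{equation}\label{eq:H}
H(y):=\begin{cases}\cos(\beta-|y|),&\text{if }|y|\le\beta,\\ 1,&\text{if }\beta\le|y|\le\pi\rho .\end{cases}
\end{equation}
We write $n(r)$ for the number of zeros of $f$ in $|z|\le r$.

\begin{thm}\label{thm:equal}
If $\beta\le\pi\rho$, there is an entire function satisfying \eqref{eq:max} and \eqref{eq:curve} for which equality holds in \eqref{eq:main}. If $\beta<\min\{\pi,\pi\rho\}$, then every such function satisfies
\begin{equation}\label{eq:profile}
\int_0^{2\pi}\left|\frac{\log|f(ze^{i\theta})|}{|z|^\rho}-H(\rho\theta)\right|d\theta\to0\qquad\text{as }z\to\infty,\ z\in\Gamma,
\end{equation}
and
\begin{equation}\label{eq:zeros}
\lim_{r\to\infty}\frac{n(r)}{r^\rho}=\rho-\frac{\beta-\sin\beta}{\pi}.
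\end{equation}
\end{thm}

For the proofs we pass to limit functions, as in Azarin's theory \cite{Az09}. We then follow the principle of Carleman's method \cite{Ca33}, which is to combine an energy estimate with a one-dimensional inequality on each circle. We need two energy estimates. One is for the limit function itself and uses a nonlinear test function. The other is for the sum of this function and its rotation by the angle $\beta/\rho$, in the region between the curve and the rotated curve. Adding a rotated copy is a classical device, familiar from the product $f(z)f(-z)$ in minimum modulus problems. The main difficulty is that, for a curve with folds, this region may overlap its own rotation. It is dealt with in Lemma \ref{lem:circle}, which is sharp and allows an arbitrary finite set of crossing points.

\begin{remark}\label{rem:trunc}
We have $\sigma_0=(2/\rho)\arccos\alpha$ unless $\rho<1$ and $\alpha<\cos\pi\rho$. By Theorem \ref{ThmA}, this exceptional case cannot occur when $\log M(r,f)\sim r^\rho$. Under the one-sided hypothesis \eqref{eq:max} it can occur, for instance for polynomials.
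\end{remark}

\begin{remark}
Theorem \ref{thm:main} remains true for subharmonic functions $u$, and with $r^\rho$ replaced throughout by any regularly varying function $\Lambda(r)$ of index $\rho$. It suffices to apply Theorem \ref{thm:local} to $u(Rz)/\Lambda(R)$. In particular, proximate orders are allowed.
\end{remark}

\begin{remark}
Baernstein's spread relation \cite{Ba73} and his extension \cite{Ba74} of Theorem \ref{ThmA} give sharp lower bounds for the part of a circle on which a function is large. A problem of $\cos\pi\rho$ type for gap series on curves was studied by Fryntov \cite{Fr98}. The problem list \cite{HL19} credits Jaenisch with results related to Eremenko's conjecture; we have not been able to consult that work.
\end{remark}

\section{Preliminaries}

We work in the variable $\zeta=x+iy$ given by $z=e^{\zeta/\rho}$, so that $|z|^\rho=e^x$. It ranges over the cylinder
\[
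\Cyl:=\R\times\T,\qquad\text{where }\T:=\R/L\Z\text{ and }L:=2\pi\rho .
\]
The function identically equal to $-\infty$ is not counted as subharmonic.

\begin{defn}[Subsolutions]
A function $v$ on a subdomain of $\Cyl$ is a \emph{subsolution} if $e^xv$ is subharmonic.
\end{defn}

Subsolutions satisfy $\Delta v+2v_x+v\ge0$ in the sense of distributions. Their sums and translates are again subsolutions. Upper semicontinuity and the sub-mean value inequality give
\begin{equation}\label{eq:ess}
v(\zeta_0)=\operatorname*{ess\,lim\,sup}_{\zeta\to\zeta_0}v(\zeta)\qquad\text{for every }\zeta_0 .
\end{equation}

\begin{defn}[Admissible functions and width]
A subsolution $v\le1$ on $\Cyl$ is \emph{$\alpha$-admissible} if for every $X>0$ the set $\{v\le\alpha\}$ contains a continuum meeting both circles $x=\pm X$. The \emph{width} of a subsolution $v\le1$ on $\Cyl$ is
\[
W(v):=\operatorname*{ess\,sup}_{x\in\R}\bigl|\{y\in\T: v(x,y)<1\}\bigr| .
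\]
\end{defn}

\begin{remark}\label{rem:polygon}
By an \emph{$X$-crossing} we mean a polygonal path in $\{|x|\le X\}$ which has no vertical edges and runs from $x=-X$ to $x=X$. If $v$ is $\alpha$-admissible and $\alpha'>\alpha$, then $\{v<\alpha'\}$ is open and hence contains an $X$-crossing for every $X>0$.
\end{remark}

\begin{remark}\label{rem:sobolev}
Bounded subharmonic functions belong to the Sobolev space $W^{1,2}_{\rm loc}$, by Caccioppoli's inequality. If $v\le1$ is a subsolution, then $\max\{v,-2e^{X-x}\}$ is a bounded subsolution in $\{|x|<X\}$, and it differs from $v$ only where both are less than $-2$. In particular $\max\{v,\alpha\}\in W^{1,2}_{\rm loc}$.
\end{remark}

The following compactness theorem is contained in \cite[Theorem 4.1.9]{Ho90}.

\begin{lem}\label{lem:compact}
Let $(v_n)$ be a sequence of subsolutions in a domain which is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subsolution. If $v_n\to v$ in $L^1_{\rm loc}$ and $v$ is continuous, then $\limsup_n\sup_Q(v_n-v)\le0$ for every compact set $Q$.
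\end{lem}

We also need a consequence of the Beurling--Nevanlinna theorem, see \cite[Section 4.5]{Ra95}.

\begin{lem}[Beurling--Nevanlinna]\label{lem:BN}
Let $U\le M$ be subharmonic in the disc $D(\zeta_0,r)$. Suppose that $U\le m\le M$ on a path joining $\zeta_0$ to the boundary circle. Then
\[
U(\zeta)\le m+\frac4\pi(M-m)\left(\frac{|\zeta-\zeta_0|}{r}\right)^{1/2}\qquad\text{for }\zeta\in D(\zeta_0,r).
\]
\end{lem}

It implies that upper bounds along paths survive a passage to the limit.

\begin{lem}\label{lem:limit}
Let $v_n\le2$ be subsolutions in $\{|x|<X_n\}$, where $X_n\to\infty$, which converge almost everywhere to a subsolution $v$. Let $\gamma_n$ be paths whose projections to the $x$-axis have length at least $1$, and suppose that $\limsup_n\sup_{\gamma_n}v_n\le\alpha$, where $|\alpha|\le1$. Then $v(\zeta_0)\le\alpha$ whenever $\zeta_0$ is an accumulation point of a sequence of points $\zeta_n\in\gamma_n$.

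In particular, if $v\le1$ and if for every $X$ there are such paths joining the circles $x=\pm X$, then $v$ is $\alpha$-admissible.
\end{lem}

\begin{proof}
We may assume that $\zeta_n=x_n+iy_n\to\zeta_0=x_0+iy_0$. Let $0<r<\min\{1/2,L/2\}$. Then $\gamma_n$ contains a path from $\zeta_n$ to $\partial D(\zeta_n,r)$ within the closed disc. The subharmonic function $e^{x-x_n}v_n$ is at most $2e$ in the disc and at most $\alpha+2r+o(1)$ on this path. Lemma \ref{lem:BN} gives, with an absolute constant $C$,
\[
e^{x-x_0}v(\zeta)\le\alpha+2r+C\bigl(|\zeta-\zeta_0|/r\bigr)^{1/2}\qquad\text{a.e.\ in }D(\zeta_0,r).
\]
Thus $v(\zeta_0)\le\alpha+2r$ by \eqref{eq:ess}, and we let $r\to0$. For the last assertion, pass to subpaths joining $x=\pm X$ within $\{|x|\le X\}$. A subsequence converges in the Hausdorff metric to a continuum, on which $v\le\alpha$.
\end{proof}

The next lemma accounts for the Riesz mass on the set where $v=1$. It follows from general results on the Laplacian on level sets, see \cite{APR20}, but there is a short direct proof.

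\begin{lem}[Contact set]\label{lem:contact}
If $v\le1$ is a subsolution, then
\[
\Delta v+2v_x+v\one_{\{v<1\}}\ge0
\]
in the sense of distributions.
\end{lem}

\begin{proof}
Let $\mu:=\Delta(e^xv)\ge0$ and $w:=e^x(1-v)\ge0$. Then $\Delta w=e^x\,dA-\mu$, where $dA$ is area measure. It suffices to show that the density $d$ of the absolutely continuous part of $\Delta w$ vanishes a.e.\ on $\{w=0\}$, since then $\Delta v+2v_x+v=e^{-x}\mu\ge\one_{\{v=1\}}$.

Almost every $\zeta_0\in\{w=0\}$ is a density point of this set at which, with $d_0:=d(\zeta_0)$, the total variation of $\Delta w-d_0\,dA$ on $D(\zeta_0,r)$ is $o(r^2)$. Fix such a point and put $w_r(\zeta):=r^{-2}w(\zeta_0+r\zeta)$ in the unit disc $\D$. As $r\to0$, we have $w_r\to0$ in measure, and the total variation of $\nu_r:=\Delta w_r-d_0\,dA$ on $\D$ tends to $0$. Hence the potential $P_r:=(2\pi)^{-1}\log|\cdot|*\nu_r$ tends to $0$ in $L^1(\D)$.

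The harmonic functions $w_r-d_0|\zeta|^2/4-P_r$ therefore tend to $-d_0|\zeta|^2/4$ in measure. Their negative parts are bounded in $L^1(\D)$ because $w_r\ge0$, so they are locally uniformly bounded below. By Harnack's theorem their limit is harmonic. Thus $d_0=0$.
\end{proof}

\section{An inequality on the circle and the energy method}\label{sec:energy}

Throughout this section
\[
0<\beta<\pi,\qquad 2\beta\le L,\qquad\alpha=\cos\beta .
\]
We use the constants
\[
h:=1-\alpha\qquad\text{and}\qquad\kappa:=(1+\alpha)\left(\frac{\tan(\beta/2)}{\beta/2}-1\right).
\]
Since $(1+\alpha)\tan(\beta/2)=\sin\beta$, and since $(\tan b)/b-1\ge b^2/3\ge(\sin^2b)/3$ for $0<b<\pi/2$, we have
\begin{equation}\label{eq:kappa}
(h-\kappa)\beta=2(\beta-\sin\beta)>0\qquad\text{and}\qquad\kappa\ge\frac{\sin^2\beta}{6}.
\end{equation}
For $t\in[\alpha,1]$ write $t=\cos\tau$ with $\tau\in[0,\beta]$, and define
\[
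\varphi(t):=1-\cos(\beta-\tau),\qquad q(t):=\sin\tau\,\sin(\beta-\tau).
\]
For $\alpha\le t<1$ let
\[
p(t):=\varphi'(t)=\frac{\sin(\beta-\tau)}{\sin\tau}\ge0 .
\]
We set $p(1):=0$, and $\varphi(t):=p(t):=0$ for $t<\alpha$. Finally, let $\Phi(t):=\int_\alpha^t\varphi$ and $k(t):=h-t\varphi(t)$. The addition formula for the cosine gives
\begin{equation}\label{eq:k}
k(t)=q(t)+1-t\ge0\qquad\text{for }\alpha\le t\le1 .
\end{equation}
In particular $k(\alpha)=h$ and $k(1)=0$.

Sobolev functions of one variable are identified with their continuous representatives.

\begin{lem}\label{lem:circle}
Let $Z\subset\T$ be finite and non-empty, and let $g,V\in W^{1,2}(\T)$ satisfy the following conditions.
\begin{enumerate}
\item We have $\alpha\le g\le1$, $g=\alpha$ on $Z$, and $\max g=1$.
\item We have $V(y)=0$ if $y\in Z\cup(Z-\beta)$, and also if $(y,y+\beta)\cap Z=\emptyset$.
\item We have $V(y)\ge g(y)+g(y+\beta)-1-\alpha$ if $Z\subset(y,y+\beta)$.
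\end{enumerate}
Then
\[
\int_\T\left(k(g)+p(g)g'^2+\frac{V'^2-V^2}{1+\alpha}-V\right)dy\ge2\beta h .
\]
\end{lem}

Equality holds for $g=H$ and $Z=\{0\}$, with $V(y)=H(y)+H(y+\beta)-1-\alpha$ on $(-\beta,0)$ and $V=0$ elsewhere. For an arc $I$ we write
\[
A(I):=\int_I\bigl(k(g)+p(g)g'^2\bigr)dy,\qquad B(I):=\int_I\left(\frac{V'^2-V^2}{1+\alpha}-V\right)dy .
\]
The integrand of $A$ is non-negative by \eqref{eq:k}. The lemma will follow from three claims.

\medskip\noindent
\textbf{Claim 1.} If $|I|\le\beta$ and $V$ vanishes at both ends of $I$, then
\[
B(I)\ge-\frac\kappa4|I|\qquad\text{and}\qquad B(I)-\int_IV\,dy\ge-\kappa|I| .
\]

\begin{proof}
Let $I=(-\ell/2,\ell/2)$ and $c>0$. As $\ell<\pi$, the functional
\[
\int_I\left(\frac{V'^2-V^2}{1+\alpha}-2cV\right)dy
\]
is strictly convex on $W^{1,2}_0(I)$. Its minimum is attained at $V=c(1+\alpha)\bigl(\cos y/\cos(\ell/2)-1\bigr)$ and equals $-c^2(1+\alpha)\bigl(2\tan(\ell/2)-\ell\bigr)$. This is at least $-c^2\kappa\ell$, since $(\tan b)/b$ is increasing. Take $c=1/2$ and $c=1$.
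\end{proof}

\noindent
\textbf{Claim 2.} If $|I|\le\beta/2$ and $g=\alpha$ at one end of $I$, then $A(I)\ge(h-\kappa/2)|I|$.

\begin{proof}
Put $S:=\sin(\beta/2)$. Since $b\cot b$ decreases on $(0,\pi)$, the quotient $\sin b/\sin(\pi b/\beta)$ increases on $(0,\beta/2]$. Hence
\begin{equation}\label{eq:sine}
\sin b\le S\sin(\pi b/\beta)\qquad\text{for }0\le b\le\beta/2 .
\end{equation}
For $t=\cos\tau\in[\alpha,1]$ let $a(t):=1+\cos(\pi\tau/\beta)$. This is a $C^1$ function of $t$ with $a(\alpha)=0$. Using \eqref{eq:sine} with $b=|\tau-\beta/2|$, we find that
\[
q(t)=S^2-\sin^2(\tau-\beta/2)\ge S^2\sin^2(\pi\tau/\beta).
\]
Dividing by $\sin^2\tau$ gives $p(t)\ge(\beta/\pi)^2S^2a'(t)^2$ for $t<1$. Now $g'=0$ a.e.\ on $\{g=1\}$, and $a(g)$ vanishes at one end of $I$. Wirtinger's inequality on an interval of length at most $\beta/2$ therefore yields
\[
\int_Ip(g)g'^2\,dy\ge\frac{\beta^2S^2}{\pi^2}\int_I\bigl((a\circ g)'\bigr)^2dy\ge S^2\int_Ia(g)^2\,dy .
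\]
It remains to show that $t\varphi(t)-S^2a(t)^2\le\kappa/2$. This is clear for $t\le0$, so let $t>0$. By \eqref{eq:sine} with $b=(\beta-\tau)/2$ we have $\varphi\le S^2a$, and thus
\[
t\varphi(t)-S^2a(t)^2\le S^2a(t)\bigl(t-a(t)\bigr).
\]
If $\tau\le\beta/2$, then $a(t)\ge1$ and the right-hand side is not positive. Otherwise $t<\cos(\beta/2)$, and by \eqref{eq:kappa} the right-hand side is at most
\[
\frac{S^2t^2}{4}\le\frac{\sin^2\beta}{16}\le\frac\kappa2 .\qedhere
\]
\end{proof}

We call the components of $\T\setminus Z$ \emph{gaps}. Let $I_0$ be a gap containing a point where $g=1$. After a rotation, $I_0=(j-L,0)$ with $0\le j<L$, so that $Z\subset[0,j]$ and $0,j\in Z$. Put $m:=\min\{j,\beta\}$.

\medskip\noindent
\textbf{Claim 3.} We have
\[
A(I_0)+B(I_0)\ge2(\sin\beta-\beta\cos\beta)+(h-\kappa)(\beta-m)-\frac\kappa4m .
\]

\begin{proof}
Almost everywhere $q(g)+p(g)g'^2\ge2\sin(\beta-\arccos g)\,|g'|$. On $I_0$ the function $g$ passes from $\alpha$ to $1$ and back to $\alpha$, so
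\[
\int_{I_0}\bigl(q(g)+p(g)g'^2\bigr)dy\ge4\int_0^\beta\sin(\beta-\tau)\sin\tau\,d\tau=2(\sin\beta-\beta\cos\beta).
\]
In view of \eqref{eq:k}, we have to show that
\begin{equation}\label{eq:rest}
\int_{I_0}(1-g)\,dy+B(I_0)\ge(h-\kappa)(\beta-m)-\frac\kappa4m .
\end{equation}
By condition (2), the restriction of $V$ to $\overline{I_0}$ vanishes outside $(\max\{j-L,-\beta\},0)$. If $j\ge\beta$, then \eqref{eq:rest} follows from the first inequality of Claim 1.

Let $j<\beta$. Then $I_0$ contains the arcs $I_1:=(-\beta,j-\beta)$ and $I_2:=(j-\beta,0)$, and $V$ vanishes at their ends. Since $L\ge2\beta$, the arc $I_2+\beta=(j,\beta)$ of $\T$ is contained in $I_0$ and disjoint from $I_2$. For $y\in I_2$ we have $Z\subset(y,y+\beta)$, so condition (3) gives
\[
\int_{I_0}(1-g)\,dy\ge\int_{I_2}\bigl(2-g(y)-g(y+\beta)\bigr)dy\ge h(\beta-j)-\int_{I_2}V\,dy .
\]
We have $B(I_0)=B(I_1)+B(I_2)$. Applying the first inequality of Claim 1 to $I_1$ and the second to $I_2$, we obtain \eqref{eq:rest}.
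\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
Let $I\ne I_0$ be a gap and $\ell:=\min\{|I|,\beta\}$. Claim 2, applied to the two end pieces of $I$ of length $\ell/2$, gives $A(I)\ge(h-\kappa/2)\ell$. By condition (2), $V$ vanishes on $\overline I$ outside the final open subarc of length $\ell$. Hence $B(I)\ge-\kappa\ell/4$ by Claim 1.

The gaps other than $I_0$ have total length $j$, so the numbers $\ell$ add up to at least $m$. Since $h>\kappa$, these gaps together contribute at least $(h-3\kappa/4)m$. Adding the bound of Claim 3 and using \eqref{eq:kappa}, we obtain
\[
A(\T)+B(\T)\ge2(\sin\beta-\beta\cos\beta)+(h-\kappa)\beta=2\beta h .\qedhere
\]
\end{proof}

We now return to the cylinder. Let $v\le1$ be a subsolution on $\Cyl$, and let $\gamma$ be an $X$-crossing contained in $\{v<\alpha\}$. If $|x|<X$ and neither $\zeta$ nor $\zeta+i\beta$ lies on $\gamma$, let $\chi(\zeta)$ be the algebraic intersection number of $\gamma$ with the vertical segment $[\zeta,\zeta+i\beta]$. Passages from left to right are counted positively. The function $\chi$ is locally constant, because the ends of $\gamma$ lie on the circles $x=\pm X$. Put
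\[
g:=\max\{v,\alpha\},\qquad s(\zeta):=v(\zeta)+v(\zeta+i\beta)-1-\alpha .
\]
Let $V:=\max\{s,0\}$ where $\chi\ge1$, and $V:=0$ at all other points of $\{|x|<X\}$. Finally, define
\begin{equation}\label{eq:Y}
Y(x):=\int_\T\left(\Phi(g)+\frac{V^2}{2(1+\alpha)}\right)dy .
\end{equation}
Since $0\le\Phi\le4$ and $0\le V\le2$, we have
\begin{equation}\label{eq:Ybound}
0\le Y\le L\left(4+\frac{2}{1+\alpha}\right).
\end{equation}

\begin{lem}[Energy estimate]\label{lem:energy}
In this situation suppose that $W(v)<L$. Then for every non-negative $\eta\in C_c^\infty(-X,X)$,
\[
\iint\eta\,p(g)g_x^2\,dx\,dy+h\bigl(2\beta-W(v)\bigr)\int\eta\,dx\le\int(\eta''-2\eta')Y\,dx .
\]
\end{lem}

\begin{proof}
The truncation in Remark \ref{rem:sobolev} changes neither $g$ and $V$ nor the sets $\{v<\alpha\}$ and $\{v<1\}$ in $\{|x|<X\}$. So we may assume that $v$ is bounded and belongs to $W^{1,2}_{\rm loc}$ there. By mollification, the differential inequalities for $v$ can then be tested with non-negative functions in $W^{1,2}$ of compact support.

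First we test Lemma \ref{lem:contact} with $\eta(x)\varphi(\min\{v,1-1/n\})$, integrate by parts in $x$, and let $n\to\infty$. By monotone convergence on the left and dominated convergence on the right,
\begin{equation}\label{eq:first}
\iint\eta\,p(g)|\nabla g|^2\le\iint\eta\,g\varphi(g)\one_{\{v<1\}}+\iint(\eta''-2\eta')\Phi(g).
\end{equation}

Next, $s<0$ on the open set where $v(\zeta)<\alpha$ or $v(\zeta+i\beta)<\alpha$, and this set contains $\gamma\cup(\gamma-i\beta)$. Thus every point has a neighbourhood in which $V\equiv0$ or $V\equiv\max\{s,0\}$. It follows that $V\in W^{1,2}_{\rm loc}$ and $\nabla V=\one_{\{V>0\}}\nabla s$. Since $s+1+\alpha$ is a subsolution, we have $\Delta s+2s_x+s+1+\alpha\ge0$. Testing this with $\eta V$ gives
\begin{equation}\label{eq:second}
\iint\eta\,|\nabla V|^2\le\iint\eta\bigl(V^2+(1+\alpha)V\bigr)+\iint(\eta''-2\eta')\frac{V^2}2 .
\end{equation}

We divide \eqref{eq:second} by $1+\alpha$, add \eqref{eq:first} and discard the term with $V_x^2$. As $k(1)=0$, we have $g\varphi(g)\one_{\{v<1\}}=h\one_{\{v<1\}}-k(g)$. Hence
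\begin{multline*}
\iint\eta\,p(g)g_x^2+\int\eta(x)\int_\T\left(k(g)+p(g)g_y^2+\frac{V_y^2-V^2}{1+\alpha}-V\right)dy\,dx\\
\le hW(v)\int\eta+\int(\eta''-2\eta')Y .
\end{multline*}
It remains to check that Lemma \ref{lem:circle} applies on almost every circle.

For almost every $x\in(-X,X)$ the functions $g(x,\cdot)$ and $V(x,\cdot)$ belong to $W^{1,2}(\T)$, the circle $\{x\}\times\T$ contains no vertex of $\gamma$, and $v(x,\cdot)=1$ on a set of measure at least $L-W(v)>0$. Let $Z$ be the finite set in which this circle meets $\gamma$. Then $g=\alpha$ near $Z$, and $V=0$ near $Z\cup(Z-\beta)$. Let $y\notin Z\cup(Z-\beta)$. If $(y,y+\beta)$ misses $Z$, then $\chi(x,y)=0$. If it contains $Z$, then $\chi(x,y)=1$, since this is the intersection number of $\gamma$ with the whole circle. Both conditions on $y$ are open, so the resulting relations hold also for the continuous representatives. This verifies (1), (2) and (3).
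\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}

Fix a smooth function $\eta_0\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. For $n\ge1$ put $\eta_n(x):=\eta_0(|x|-n)$.

\begin{lem}\label{lem:width}
Let $0<\beta<\pi$, $2\beta\le L$ and $\alpha=\cos\beta$. Then every $\alpha$-admissible function $v$ satisfies $W(v)\ge2\beta$.
\end{lem}

\begin{proof}
Otherwise choose $\beta'$ with $W(v)<2\beta'<2\beta$, and put $\alpha':=\cos\beta'>\alpha$. By Remark \ref{rem:polygon}, the set $\{v<\alpha'\}$ contains an $(n+1)$-crossing for every $n$. We apply Lemma \ref{lem:energy} with $\beta'$ in place of $\beta$ and with $\eta=\eta_n$. The left-hand side is at least $2n(1-\alpha')(2\beta'-W(v))$, whereas the right-hand side is bounded independently of $n$ by \eqref{eq:Ybound}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
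Choose $\beta$ with $\rho\sigma/2<\beta<\min\{\pi\rho,\arccos\alpha\}$. Increasing $\alpha$ weakens the hypothesis on $u$, so we may assume that $\alpha=\cos\beta$.

Suppose that for every $n$ there is a counterexample $u_n$ with $\varepsilon=2^{-n}$ and $K=e^{n/\rho}$. Then $v_n(\zeta):=e^{-x}u_n(e^{\zeta/\rho})$ is a subsolution in $\{|x|<n\}$, it satisfies $v_n\le1+2^{-n}$, and
\begin{equation}\label{eq:thin}
\bigl|\{y\in\T: v_n(x,y)\le1-2^{-n}\}\bigr|\le\rho\sigma
\end{equation}
for all $x\in(-n,n)$ outside a set of measure less than $\rho2^{-n}$. Since $\rho\sigma<L$, for large $n$ the function $v_n$ is positive somewhere in $\{|x|\le1\}$. By Lemma \ref{lem:compact} and a diagonal argument, a subsequence converges almost everywhere to a subsolution $v$ on $\Cyl$. We have $v\le1$ by \eqref{eq:ess}, and $v$ is $\alpha$-admissible by Lemma \ref{lem:limit}.

By the Borel--Cantelli lemma, almost every $x$ satisfies \eqref{eq:thin} for all large $n$. At almost every point where $v<1$ we eventually have $v_n\le1-2^{-n}$ along the subsequence. Fatou's lemma now gives $W(v)\le\rho\sigma<2\beta$, contradicting Lemma \ref{lem:width}.
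\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f\not\equiv0$. Let $0<\sigma<\sigma_0$, and take $\varepsilon$ and $K$ from Theorem \ref{thm:local}. By \eqref{eq:max} and \eqref{eq:curve}, that theorem applies to $u(z)=R^{-\rho}\log|f(Rz)|$ for all large $R$. Hence the set of $r$ for which $f$ satisfies $E(r,\varepsilon)>\sigma$ meets $[R/K,KR]$ in a set of logarithmic measure at least $\varepsilon$. Its lower logarithmic density is therefore at least $\varepsilon/(2\log K)$. Since $E(r,\varepsilon)$ does not decrease as $\varepsilon$ decreases, \eqref{eq:main} follows on letting $\sigma\to\sigma_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:equal}}

We first settle the case of equality in Lemma \ref{lem:width}.

\begin{lem}\label{lem:rigid}
Let $0<\beta<\pi$, $2\beta<L$ and $\alpha=\cos\beta$. If $v$ is $\alpha$-admissible and $W(v)\le2\beta$, then there is $c\in\T$ such that $v(x,y)=H(y-c)$ on $\Cyl$.
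\end{lem}

\begin{proof}
Let $g:=\max\{v,\alpha\}$.

\medskip\noindent
\textbf{Step 1.} The conclusion holds if $g$ agrees almost everywhere with a function $G$ of $y$ alone.

By Remark \ref{rem:sobolev} we can take $G$ continuous, and then $g=G$ everywhere by \eqref{eq:ess}. Thus $G(c)=\alpha$ for some $c$, and $G$ takes the value $1$ since $W(v)<L$. On the open set $\{G>\alpha\}$ we have $v=G$, so $\nu:=G''+G$ is a positive measure there.

Let $y_1$ be the first point to the right of $c$ where $G=1$, and let $y_0\in[c,y_1)$ be the last point before $y_1$ where $G=\alpha$. The function $G$ is semiconvex near its maximum point $y_1$, and hence differentiable there with $G'(y_1)=0$. Consequently
\begin{equation}\label{eq:ode}
G(y)=\cos(y_1-y)+\int_{(y,y_1)}\sin(t-y)\,d\nu(t)\qquad\text{for }y_0<y<y_1 .
\end{equation}
If $y_1-y_0<\beta$, this gives $G(y_0)\ge\cos(y_1-y_0)>\alpha$, which is false. So $y_1-c\ge y_1-y_0\ge\beta$, and the same argument applies to the left of $c$. As the open set $\{G<1\}$ has measure at most $2\beta$, it equals $(c-\beta,c+\beta)$, and $y_0=c$. Letting $y\to c$ in \eqref{eq:ode}, we see that $\nu=0$ on $(c,c+\beta)$. Likewise $\nu=0$ on $(c-\beta,c)$. Thus $v(x,y)=H(y-c)$ for $y\ne c$, and by \eqref{eq:ess} also for $y=c$.

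\medskip\noindent
\textbf{Step 2.} The integral $J:=\iint_\Cyl p(g)g_x^2$ is finite.

For $n\ge2$ put $\beta_n:=(1-n^{-2})\beta$ and $\alpha_n:=\cos\beta_n$. Choose an $(n+1)$-crossing $\gamma_n\subset\{v<\alpha_n\}$. Let $p_n$, $\chi_n$ and $Y_n$ be the objects of Section \ref{sec:energy} belonging to $\beta_n$ and $\gamma_n$. Since $p_n(t)=0$ for $t\le\alpha_n$ and $n(\beta-\beta_n)\to0$, Lemma \ref{lem:energy} gives
\[
\iint\eta_n\,p_n(g)g_x^2\le o(1)+\int(\eta_n''-2\eta_n')Y_n .
\]
We have $p_n\to p$ pointwise, so by Fatou's lemma
\begin{equation}\label{eq:J}
J\le\liminf_{n\to\infty}\int(\eta_n''-2\eta_n')Y_n .
\end{equation}
The right-hand side is finite by \eqref{eq:Ybound}.

\medskip\noindent
\textbf{Step 3.} We have $J=0$.

The translates $v(x\pm n,y)$ are at most $1$ and take the value $1$ in $\{|x|\le1\}$. Along a subsequence, to which we now restrict $n$, they converge almost everywhere to subsolutions $v^\pm\le1$. These are $\alpha$-admissible by Remark \ref{rem:polygon} and Lemma \ref{lem:limit}, and $W(v^\pm)\le2\beta$ by Fatou's lemma.

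The function $\Psi(t):=\int_\alpha^t\min\{1,\sqrt p\}$ is Lipschitz and strictly increasing on $[\alpha,1]$, and
\begin{equation}\label{eq:Psi}
\iint_\Cyl|\partial_x\Psi(g)|^2\le J<\infty .
\end{equation}
So the $x$-derivatives of the translates of $\Psi(g)$ tend to $0$ in $L^2_{\rm loc}$. Hence $\max\{v^\pm,\alpha\}$ does not depend on $x$, and Step 1 shows that $v^\pm(x,y)=H(y-c^\pm)$.

We have $v^+>\alpha$ off the line $y=c^+$. By Lemma \ref{lem:limit}, the part of $\gamma_n$ in $\{n\le x\le n+1\}$ therefore lies within distance $o(1)$ of this line. Consequently, for almost every $(x,y)\in(0,1)\times\T$, the number $\chi_n(x+n,y)$ is eventually $1$ if $y\in(c^+-\beta,c^+)$, and eventually $0$ otherwise. By \eqref{eq:Y} and dominated convergence, $Y_n(\cdot+n)$ tends in $L^1(0,1)$ to the constant
\[
Y_*:=\int_\T\Phi(H)\,dy+\frac1{2(1+\alpha)}\int_{-\beta}^0\bigl(H(y)+H(y+\beta)-1-\alpha\bigr)^2dy .
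\]
In the same way $Y_n(\cdot-n)$ tends in $L^1(-1,0)$ to the same constant. The functions $\eta_n''-2\eta_n'$ are uniformly bounded, are supported in $\{n\le|x|\le n+1\}$ and have integral $0$. Thus \eqref{eq:J} gives $J=0$.

By \eqref{eq:Psi}, the function $g$ does not depend on $x$, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
For an entire function $f\not\equiv0$ and $z\ne0$ consider the subsolution
\[
v_z(\zeta):=|z|^{-\rho}e^{-x}\log|f(ze^{\zeta/\rho})| .
\]
We first show that if $z_n\to\infty$ and $v_{z_n}\to H(y)$ in $L^1_{\rm loc}$, then the limit relations \eqref{eq:profile} and \eqref{eq:zeros} hold along $z=z_n$ and $r=|z_n|$.

The mean of $e^xv_{z_n}$ over $\{x\}\times\T$ is a convex function of $x$. These functions converge in $L^1_{\rm loc}$ to $e^x\overline H$, where
\[
\overline H:=\frac1L\int_\T H\,dy=1-\frac{\beta-\sin\beta}{\pi\rho}.
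\]
By convexity they converge pointwise, and so do their right derivatives. By Jensen's formula the right derivative at $x=0$ equals $n(|z_n|)/(\rho|z_n|^\rho)$, which gives \eqref{eq:zeros}. Furthermore, the mean of $v_{z_n}(0,\cdot)-H$ tends to $0$, and its positive part tends to $0$ uniformly by Lemma \ref{lem:compact}. Hence it tends to $0$ in $L^1(\T)$, which is \eqref{eq:profile}.

Now let $\beta\le\pi\rho$. On $\T$ we have
\[
H''+H=2\sin\beta\cdot\delta_0+\one_{\{H=1\}}\ge0,
\]
so $u_0(re^{i\theta}):=r^\rho H(\rho\theta)$ is subharmonic in $\C$. For every homogeneous subharmonic function $u_0$ of degree $\rho$ there is an entire function $f$ with $R^{-\rho}\log|f(R\,\cdot)|\to u_0$ in $L^1_{\rm loc}$ as $R\to\infty$; see \cite{Az09} or \cite{Yu85}. By Lemma \ref{lem:compact}, this $f$ satisfies \eqref{eq:max}, and it satisfies \eqref{eq:curve} with $\Gamma$ the positive real axis. By the previous paragraph it satisfies \eqref{eq:profile}. Thus
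\begin{equation}\label{eq:upper}
\limsup_{r\to\infty}E(r,\varepsilon)\le\frac{2\beta}{\rho}\qquad\text{for every }\varepsilon>0,
\end{equation}
and equality holds in \eqref{eq:main}.

Conversely, let $\beta<\min\{\pi,\pi\rho\}$, and let $f$ satisfy \eqref{eq:max}, \eqref{eq:curve} and equality in \eqref{eq:main}. Then \eqref{eq:upper} holds by monotonicity in $\varepsilon$. Let $z_n\in\Gamma$ with $z_n\to\infty$. Since $2\beta<L$, the function $v_{z_n}$ is positive somewhere on the circle $x=0$ for large $n$. So a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subsolution $v\le1$. By Lemma \ref{lem:limit}, $v$ is $\alpha$-admissible and $v(0)\le\alpha$.

By \eqref{eq:upper} and Fatou's lemma, for every $\varepsilon>0$ we have $|\{y:v(x,y)<1-\varepsilon\}|\le2\beta$ for almost every $x$. Hence $W(v)\le2\beta$. Lemma \ref{lem:rigid} gives $v(x,y)=H(y-c)$, and $c=0$ because $v(0)\le\alpha$. Thus $v_z\to H(y)$ in $L^1_{\rm loc}$ as $z\to\infty$ on $\Gamma$. As $\Gamma$ meets every large circle, \eqref{eq:profile} and \eqref{eq:zeros} follow.
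\end{proof}

\end{document}
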